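# The law of a permutation statistic of size $m$ sees only the cycles of length at most $2m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$th moment of a permutation statistic of size $m$ on a conjugacy class is known to depend only on the cycles of length at most $mk$. We prove that the entire distribution depends only on the cycles of length at most $2m$, up to a polynomially small error in Kolmogorov distance, uniformly over all statistics of size $m$. The threshold $2m$ is best possible. For classes of equal sign that agree on longer cycles the error is much smaller, and we obtain bounds in total variation. For weighted inversion statistics, only fixed points and 2-cycles affect the limit law.

## 1. Introduction

For $\lambda\vdash n$, let $a_i(\lambda)$ be the number of parts equal to $i$. The *sign* of $\lambda$ is the sign of a permutation of cycle type $\lambda$. For $X:S_n\to\mathbb R$, let $X_\lambda$ be the value of $X$ at a uniformly random permutation of cycle type $\lambda$.

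Following [1], $X$ has *size at most $m$* if it is a real polynomial of degree at most $m$ in the indicators $\mathbf 1[\sigma(i)=j]$. A *weighted inversion statistic* has the form $\sum_{i<j}w_{ij}\mathbf 1[\sigma(i)>\sigma(j)]$ with real $w_{ij}$.

### Previous results

Campion Loth, Levet, Liu, Stucky, Sundaram and Yin [1, Theorems 1.1 and 1.3] proved two independence theorems.

* The mean of a weighted inversion statistic depends only on $n,a_1,a_2$.
* If $X$ has size at most $m$, then $\mathbb E X_\lambda^k$ is the same for all $\lambda\vdash n$ whose parts are all at least $mk+1$.

Hamaker and Rhoades [2] proved more generally that $\mathbb E X_\lambda^k$ depends only on $n,a_1,\dots,a_{mk}$. They also obtained moment formulas and laws of large numbers for their class of regular statistics. In these results, agreement of the cycles up to a fixed length controls only finitely many moments.

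The results on distributions that I know of restrict either the statistic or the number of cycles.

* Fulman [3] and Kim and Lee [4] proved central limit theorems for descents and the major index.
* Goldstein [5] proved Berry–Esseen bounds for a family of statistics of size 1.
* Féray and Kammoun [6] proved asymptotic normality of vincular pattern counts when $a_1/n$ and $a_2/n$ converge. Dubach [7] did so, with a rate, for classical patterns.
* Kammoun [8] proved universality for permutations with few cycles and statistics that change little when cycles are merged.

### New results

For real random variables, or their laws, put
$$d_{\rm Kol}(U,V)=\sup_y|\mathbb P(U\le y)-\mathbb P(V\le y)|,\qquad d_{\rm F}(U,V)=\sup_{t\in\mathbb R}|\mathbb Ee^{itU}-\mathbb Ee^{itV}|.$$

**Theorem 1.** For every $m\ge1$ there are $C,c>0$ with the following property. Let $g\ge 2m+1$, and let $\lambda,\mu\vdash n$ satisfy $a_i(\lambda)=a_i(\mu)$ for all $i<g$. Suppose $N=n-\sum_{i<g}ia_i(\lambda)$ is positive. Let $X$ be any statistic of size at most $m$.

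(a) If $\lambda$ and $\mu$ have the same sign, then
$$\max\{d_{\rm Kol}(X_\lambda,X_\mu),\ d_{\rm F}(X_\lambda,X_\mu)\}\le C\,(Cg/N)^{cg}.$$

(b) Whatever the signs,
$$d_{\rm Kol}(X_\lambda,X_\mu)\le C\,(Cg/N)^{cg}+CN^{-1/2}.$$

In particular, on all classes whose parts exceed $2m$, the laws of $X$ agree up to $O_m(n^{-c_m})$ for some $c_m>0$. Nothing is assumed about the coefficients or the variance of $X$. Any limit law, Gaussian or not and under any normalization, therefore transfers from $n$-cycles to all these classes.

**Corollary 2.** In the setting of Theorem 1(a), let $\mathbf X$ be a vector of statistics of size at most $m$ that takes at most $R$ values. Then
$$d_{\rm TV}(\mathbf X_\lambda,\mathbf X_\mu)\le C\sqrt R\,(Cg/N)^{cg}.$$

For example, let $m\ge2$, and let $\mathbf X$ list the major index, the number of excedances and all vincular pattern counts of length at most $m$. Then $R\le n^{O_m(1)}$. So for each $A$ there is a constant $g$ such that the joint law of $\mathbf X$ is the same, up to $O(n^{-A})$ in total variation, on all classes of a given sign with parts at least $g$.

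For weighted inversion statistics, Theorem 1 requires agreement of $a_1,\dots,a_4$. At the scale of the standard deviation, $a_1$ and $a_2$ suffice. Let $d_{\rm L}$ denote the Lévy distance, which metrizes weak convergence.

**Theorem 3.** There are absolute constants $C,c>0$ with the following property. Let $\lambda,\mu\vdash n$ have the same $a_1$ and the same $a_2$, with $N=n-a_1-2a_2>0$. Let $X$ be a weighted inversion statistic, possibly plus a statistic of size 1, with $v^2=\operatorname{Var}X_\lambda>0$. Then
$$d_{\rm L}(X_\lambda/v,\ X_\mu/v)\le CN^{-c}.$$

### Sharpness

1. **The threshold $2m+1$ cannot be lowered.** The statistic $X=\sigma^m(1)-\sigma^{-m}(1)$ has size at most $m$. It vanishes identically on the class $(2m,\dots,2m)$, and it never vanishes on a class with all parts larger than $2m$. So for $g=2m$ the Kolmogorov distance can be at least $1/2$, with equal or opposite signs.

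2. **The bound in (a) is optimal up to the values of $C$ and $c$.** Let $n\ge2g+2$, $\lambda=(n-g,g)$, $\mu=(n-g-1,g+1)$ and $X=\#\{i\le g:\sigma(i)\le g\}$. Then $\mathbb P(X_\mu=g)=0$, whereas $\mathbb P(X_\lambda=g)=\binom ng^{-1}\ge(g/(en))^g$.

3. **For $m\ge2$, equal signs are necessary for the bounds on $d_{\rm F}$ and $d_{\rm TV}$.** The number of inversions determines the sign.

The constants $c$ obtained below are very small, and I do not claim that the term $N^{-1/2}$ in (b) is optimal.

### Method

We cut the long cycles into $K$ paths of length $g$ and rewire their $g$ layers by permutations $x_1,\dots,x_g\in S_K$. The cycle type then depends only on $x_1\cdots x_g$, while each term of $X$ sees at most $m$ layers. The main step, Theorem 6, shows that in a quasirandom group a product of $2m+1$ elements is hidden from products of functions of $m$ of them. Its case $m=1$ is Gowers's theorem [9]. Lemma 4 converts this into a bound on the Kolmogorov distance without any anticoncentration estimate.

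Several ideas are borrowed. Layered encodings of cycle structure appear in [11], and the randomization of a group word is as in Kilian [12]. The use of dual functions resembles the densification of Conlon, Fox and Zhao [13]. Step 2 of Proposition 7 combines Barrington's group programs [14] with the generalized inner product bound of [15]. Gowers and Viola [16] prove related bounds for long interleaved products.

## 2. Tools

All probability spaces are finite. "Bounded" means complex-valued of modulus at most 1. The constants $C,c>0$ depend only on $m$ and may change from line to line. We often use that $d_{\rm Kol}$ and $d_{\rm F}$ are convex under mixtures with common weights.

We quote two standard inequalities.

**Box inequality** (iterated Cauchy–Schwarz; see [15, 16]). Let $\xi_1,\dots,\xi_r$ be independent. Let $F$ be a product of bounded functions, each of which omits at least one $\xi_j$. Then for every function $H$,
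$$|\mathbb E\,HF|^{2^r}\le \mathbb E\prod_{\omega\in\{0,1\}^r}\mathcal C^{|\omega|}H(\xi_1^{\omega_1},\dots,\xi_r^{\omega_r}).\tag{1}$$
Here $\xi_j^0,\xi_j^1$ are independent copies of $\xi_j$, and $\mathcal C$ is complex conjugation.

**Gowers's inequality** [9, 10]. A finite group $G$ is *$D$-quasirandom* if every nontrivial irreducible representation has dimension at least $D$. In that case, for bounded $f_1,f_2,f_3$,
$$\big|\mathbb E_{a,b\in G}f_1(a)f_2(b)f_3(ab)-\mathbb Ef_1\,\mathbb Ef_2\,\mathbb Ef_3\big|\le D^{-1/2}.\tag{2}$$
The alternating group $A_K$ is $(K-1)$-quasirandom for $K\ge6$.

**Lemma 4.** Let $\nu$ be a product probability measure and $\nu'$ any probability measure on the same space. Let $S_1,\dots,S_M$ be sets of coordinates, and let $\delta>0$. Suppose that
$$\Big|\mathbb E_{\nu'}\prod_iF_i(x_{S_i})-\mathbb E_{\nu}\prod_iF_i(x_{S_i})\Big|\le\delta$$
for all bounded $F_i$. Let $f=\sum_if_i(x_{S_i})$ with real $f_i$. Then the laws of $f$ under $\nu$ and $\nu'$ satisfy $d_{\rm F}\le\delta$ and $d_{\rm Kol}\le5\delta^{2^{-M}}$.

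*Proof.* For the first bound take $F_i=e^{itf_i}$.

For the second, call a set of the form $\bigcap_i\{x_{S_i}\in A_i\}$ a *cell*. We claim that for $0<\varepsilon\le1$, the set $\{f\ge0\}$ contains a disjoint union of at most $(4/\varepsilon)^{2^M-1}$ cells with total $\nu$-measure at least $\nu(f\ge0)-\varepsilon$.

We use induction on $M$. If $M=0$, then $f=0$ and the whole space will do. Otherwise write $x=(a,y)$ with $a=x_{S_M}$. Put $R=\lceil2/\varepsilon\rceil-1$ and sample independent copies $y^1,\dots,y^R$ of $y$. Let $r(a)$ be an index at which $f(a,y^r)$ takes its smallest nonnegative value, if there is one. Set
$$f^r(a,y)=f(a,y)-f(a,y^r),\qquad E_r=\{r(a)=r\}\cap\{f^r\ge0\}.$$
The sets $E_r$ are disjoint subsets of $\{f\ge0\}$.

A point $(a,y)$ of $\{f\ge0\}$ lies in no $E_r$ only if $f(a,y)$ is the unique smallest nonnegative entry of the list $f(a,y),f(a,y^1),\dots,f(a,y^R)$. By exchangeability this has probability at most $1/(R+1)\le\varepsilon/2$. Fix $y^1,\dots,y^R$ for which the uncovered measure is at most $\varepsilon/2$.

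The $M$th term cancels in $f^r$, so $f^r$ is a sum of functions of $x_{S_1},\dots,x_{S_{M-1}}$. Apply the induction hypothesis to each $f^r$ with error $\varepsilon^2/4$, and intersect the resulting cells with $\{r(a)=r\}$. The total loss is at most $\varepsilon/2+R\varepsilon^2/4\le\varepsilon$. The number of cells is at most
$$R\,(16/\varepsilon^2)^{2^{M-1}-1}\le(4/\varepsilon)^{2^M-1}.$$
This proves the claim.

The two measures differ by at most $\delta$ on each cell. Take $\varepsilon=4\delta^{2^{-M}}$; if this exceeds 1 there is nothing to prove. We get $\nu'(f\ge0)\ge\nu(f\ge0)-5\delta^{2^{-M}}$. Applying this to $f-z$ and $z-f$ for all real $z$ finishes the proof. ∎

The next lemma is due to Aspnes, Beigel, Furst and Rudich [17]. We include their short argument.

**Lemma 5.** Let $P$ be a real polynomial of degree at most $m$ on $\{0,1\}^r$. Its laws on the vectors of even weight and on the vectors of odd weight are at Kolmogorov distance at most $Cr^{-1/2}$.

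*Proof.* After subtracting a constant, it suffices to compare the two probabilities of $P<0$ when $P$ is nowhere zero. Let $B=\{z:(-1)^{|z|}P(z)<0\}$. The difference of the two probabilities is $2^{1-r}|B|-1$.

Suppose $|B|<\sum_{j<(r-m)/2}\binom rj$. Then some nonzero multilinear $Q$ of degree less than $(r-m)/2$ vanishes on $B$, so $\sum_z(-1)^{|z|}P(z)Q(z)^2>0$. This is impossible, because $PQ^2$ has degree less than $r$.

Hence $2^{-r}|B|\ge\frac12-Cr^{-1/2}$. The same argument for $-P$ gives the matching upper bound. ∎

## 3. Mixing in quasirandom groups

Let $\nu$ be the uniform measure on $G^g$, and let $\nu_h$ be the uniform measure on $\{x:x_1\cdots x_g=h\}$.

**Theorem 6.** Let $G$ be $D$-quasirandom and let $g=2m+1$. For every $h\in G$ and all bounded $F_S:G^S\to\mathbb C$, indexed by the sets $S\subseteq[g]$ with $|S|\le m$,
$$\Big|\mathbb E_{\nu_h}\prod_SF_S(x_S)-\mathbb E_\nu\prod_SF_S(x_S)\Big|\le CD^{-c}.$$

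*Proof.* **Step 1: a system of words.** Let $S,T\subseteq[g]$ be disjoint, with $|T|=|S|+1$. We construct words $W_1,\dots,W_g$ in free generators $\alpha_i,\beta_i$ ($i\in S$) with these properties:

* $W_1\cdots W_g=1$.
* $W_i=\alpha_i\beta_i$ for $i\in S$, and $W_l$ is empty for $l\notin S\cup T$.
* Each generator occurs in exactly two words, one indexed by $S$ and one by $T$. Viewed as edges, the generators form a tree on $S\cup T$.

If $S=\varnothing$, take all words empty. Otherwise order $S\cup T$ cyclically. Since $|T|>|S|>0$, there are three consecutive elements $i,t,t'$ with $i\in S$ and $t,t'\in T$. By induction take words for $S\setminus\{i\}$ and $T\setminus\{t\}$. Set $W_i=\alpha_i\beta_i$ and $W_t=\beta_i^{-1}$, and replace $W_{t'}$ by $\alpha_i^{-1}W_{t'}$.

The product read cyclically from $i$ is unchanged, so the product is still trivial. The tree gains the pendant path $t',i,t$. This completes the construction.

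The words have the following further property.

$(*)$ If $S'\ne S$ and $|S'|\le|S|$, then some generator occurs in no $W_l$ with $l\in S'$.

Indeed, suppose that $S'$ meets every edge of the tree. The set $A=S\setminus S'$ is nonempty, and its neighbourhood $\Gamma\subseteq T$ lies in $S'$. The forest on $A\cup\Gamma$ has $2|A|$ edges, so $|\Gamma|\ge|A|+1$. Then $|S'|\ge|S|-|A|+|\Gamma|>|S|$, a contradiction.

**Step 2: a counting estimate.** Let $1\le k=|S|\le m$. For $H:G^S\to\mathbb C$ put
$$\|H\|_{\rm cut}=\sup\Big|\mathbb E\,H(x_S)\prod_{i\in S}B_i(x_{S\setminus\{i\}})\Big|,$$
where $x_S$ is uniform and the supremum is over bounded $B_i$. Let $P$ be a product of bounded functions $F_{S'}(x_{S'})$ with $S'\ne S$ and $|S'|\le k$. We claim that for bounded $H$ and $\rho\in\{\nu,\nu_h\}$,
$$|\mathbb E_\rho\,H(x_S)P(x)|\le\big(\|H\|_{\rm cut}+kD^{-1/2}\big)^{1/4^k}.\tag{3}$$

Because $g\ge2k+1$, we can choose $T$ and words as in Step 1. Sample $x\sim\rho$, and substitute independent uniform elements of $G$ for the generators. Put $Y_0=1$, $Y_l=x_1\cdots x_l$ and
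$$x'_l=Y_{l-1}^{-1}W_lY_l.$$
The partial products of $x'$ are $W_1\cdots W_lY_l$, and the last of them is $Y_g$. The elements $Y_1,\dots,Y_{g-1}$ are independent and uniform, and are independent of $Y_g$. Hence $x'\sim\rho$.

Now fix $x$. Then $H(x'_S)=\tilde H((\alpha_i\beta_i)_{i\in S})$, where $\tilde H$ is $H$ composed with a bijection in each coordinate. In particular $\|\tilde H\|_{\rm cut}=\|H\|_{\rm cut}$. By $(*)$, each factor of $P(x')$ omits one of the $2k$ generators. So (1) gives
$$|\mathbb E_{\alpha,\beta}H(x'_S)P(x')|^{4^k}\le\mathbb E\prod_{\omega,\omega'\in\{0,1\}^S}\mathcal C^{|\omega|+|\omega'|}\tilde H\big((\alpha_i^{\omega_i}\beta_i^{\omega'_i})_{i\in S}\big),$$
where superscripts index independent copies.

For each $i$ in turn, replace the four products $\alpha_i^e\beta_i^{e'}$ by four independent uniform elements $z_i^{ee'}$. Each such replacement changes the expectation by at most $D^{-1/2}$. To see this, fix the variables with other indices. The integrand is then a product of four bounded functions, one of each product. Condition on $\alpha_i^0,\beta_i^0$ and apply (2) to $\alpha_i^1,\beta_i^1$.

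After all $k$ replacements, fix every variable except the $z_i^{00}$. One factor is $\tilde H((z_i^{00})_i)$, and every other factor omits some $z_i^{00}$. So the expectation has modulus at most $\|H\|_{\rm cut}$. Averaging over $x$ proves (3).

**Step 3: induction.** Let $\mathcal K$ be a nonempty family of subsets of $[g]$ of size at most $m$, closed under taking subsets. Let $\Delta(\mathcal K)$ be the supremum of the difference in the theorem when only sets in $\mathcal K$ are used. Then $\Delta(\{\varnothing\})=0$.

For any other $\mathcal K$, choose $S\in\mathcal K$ of largest size $k$, and put $\mathcal K'=\mathcal K\setminus\{S\}$. Given the functions $F_{S'}$, define
$$P=\prod_{S'\in\mathcal K'}F_{S'},\qquad U=\mathbb E_{\nu_h}[P\mid x_S]-\mathbb E_\nu[P\mid x_S],\qquad H=\overline U/2.$$
The function $H$ is bounded, and $x_S$ is uniform under both measures. Each $S\setminus\{i\}$ belongs to $\mathcal K'$, so $\|H\|_{\rm cut}\le\Delta(\mathcal K')$. By (3),
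$$\tfrac12\mathbb E|U|^2=\mathbb E_{\nu_h}HP-\mathbb E_\nu HP\le2\big(\Delta(\mathcal K')+kD^{-1/2}\big)^{1/4^k}.$$
The difference we must bound is $|\mathbb E\,F_SU|\le(\mathbb E|U|^2)^{1/2}$. Therefore
$$\Delta(\mathcal K)\le2\big(\Delta(\mathcal K')+kD^{-1/2}\big)^{1/(2\cdot4^k)}.$$
There are $4^m$ subsets of $[g]$ of size at most $m$. Iterating fewer than $4^m$ times proves the theorem. ∎

## 4. Products in the symmetric group

We let $S_K$ act on the right and write $i^x$ for the image of $i$. Products in $S_K$ are thus read from left to right.

**Proposition 7.** Let $g\ge2m+1$. Let $f$ be a random real polynomial of degree at most $m$ in the indicators $\mathbf 1[i^{x_l}=j]$, where $x\in S_K^g$. Suppose that for each fixed $x$ the law of $f(x)$ depends only on $h=x_1\cdots x_g$, and call this law $L_h$.

If $h$ and $h'$ have the same sign, then both $d_{\rm Kol}(L_h,L_{h'})$ and $d_{\rm F}(L_h,L_{h'})$ are at most $\eta=C(C/K)^{cg}$. For arbitrary $h,h'$,
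$$d_{\rm Kol}(L_h,L_{h'})\le2\eta+CK^{-1/2}.$$

*Proof.* We may assume $K\ge\max(6,4m)$. Note that $L_h$ is also the law of $f(x)$ for any random $x$ that is independent of $f$ and has product $h$.

**Step 1: a polynomial bound.** Let $h,h'$ lie in the same coset $A_K\tau$. Restrict $f$ to the tuples
$$(y_1,\dots,y_{2m},\,y_{2m+1}\tau,\,1,\dots,1),\qquad y\in A_K^{2m+1}.$$
Each realization of $f$ is a sum of $4^m$ functions, each depending on at most $m$ of the $y_l$. By Theorem 6 and Lemma 4, its laws under $\nu_{h\tau^{-1}}$ and $\nu_{h'\tau^{-1}}$ are within $CK^{-c}$ of its law under $\nu$, in both distances. Averaging over $f$ shows that $L_h$ and $L_{h'}$ are within $CK^{-c}$.

**Step 2: long products.** Choose an odd prime $p\in[K/2,K]$ and put $q=\lfloor g/(2m+1)\rfloor$. Let $u\in S_K$ be any $p$-cycle, and identify its support with $\mathbb F_p$ so that $u$ is $y\mapsto y+1$. The maps $\mathsf T_b:y\mapsto y+b$ and $\mathsf D_a:y\mapsto ay$ (with $a\ne0$) satisfy
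$$\mathsf D_{a_1}^{-1}\cdots\mathsf D_{a_m}^{-1}\,\mathsf T_b\,\mathsf D_{a_m}\cdots\mathsf D_{a_1}=u^{\,ba_1\cdots a_m}.$$

Concatenate $q$ such words, using independent uniform $a_{ij}\in\mathbb F_p^\times$ and $b_i\in\mathbb F_p$. Pad with identities to length $g$, and multiply the last letter on the right by $h$. This gives $x\in S_K^g$ with product $u^Zh$, where
$$Z=\sum_{i=1}^qb_ia_{i1}\cdots a_{im}$$
is uniform on $\mathbb F_p$.

Regard $(b_i)_i,(a_{i1})_i,\dots,(a_{im})_i$ as $m+1$ independent variables. Each letter $x_l$ depends on at most one of them. So $f(x)$ is a sum of $m+1$ functions, each omitting one variable.

Let $F$ be a product of bounded functions, each omitting one variable, and let $\xi\in\mathbb F_p^\times$. By (1),
$$\big|\mathbb E\,Fe^{2\pi i\xi Z/p}\big|^{2^{m+1}}\le\mathbb P\Big(\prod_{j=1}^m(a_{1j}^0-a_{1j}^1)=0\Big)^q\le\Big(\frac m{p-1}\Big)^q\le\Big(\frac{4m}K\Big)^q.$$
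Fourier inversion now gives, for every $z\in\mathbb F_p$,
$$|\mathbb E[F\mid Z=z]-\mathbb EF|\le K(4m/K)^{q/2^{m+1}}.$$
Apply Lemma 4 with $M=m+1$, once for $z=0$ and once for $z=1$. It shows that $L_h$ and $L_{uh}$ are within $10K(4m/K)^{q/4^{m+1}}$ in both distances.

Every even permutation is a product of at most $K$ three-cycles. Every three-cycle is a product of two $p$-cycles, because the quotient of $(1\,2\,3\,4\cdots p)$ and $(1\,3\,2\,4\cdots p)$ is a three-cycle. So for $h,h'$ of equal sign, both distances are at most
$$20K^2(4m/K)^{q/4^{m+1}}.$$
If $q\ge4^{m+2}$, this is at most $C(C/K)^{cg}$. If $q<4^{m+2}$, then $g$ is bounded in terms of $m$, and Step 1 gives a bound of the same form.

**Step 3: opposite signs.** Put $r=\lfloor K/2\rfloor$. For $z\in\{0,1\}^r$ let $h_z=\prod_j(2j-1\ \ 2j)^{z_j}$. Each realization of $f(1,\dots,1,h_z)$ is a polynomial of degree at most $m$ in $z$.

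By Lemma 5, the average of $L_{h_z}$ over even $z$ and its average over odd $z$ are within $CK^{-1/2}$ in $d_{\rm Kol}$. Every $L_h$ is within $\eta$ of the average of its own parity. ∎

## 5. Proofs of Theorem 1 and Corollary 2

### Rewiring

Let $s\in S_N$. We call the points on which $s$ acts *positions*, and regard a uniformly random $\pi\in S_N$ as assigning *labels* to them. Then $\pi s\pi^{-1}$, with ordinary composition, is uniform in the class of $s$.

A *system of $K$ strands of length $g$* is a family of edge-disjoint walks
$$v_{i,0}\to v_{i,1}\to\dots\to v_{i,g}\qquad(1\le i\le K)$$
along $s$. Precisely, $v_{i,l}=s^l(v_{i,0})$, and the positions $v_{i,l}$ with $0\le l<g$ are all distinct. The positions with $1\le l\le g$ are then also all distinct.

A cycle or arc with $\ell\ge g$ edges contains $\lfloor\ell/g\rfloor\ge\ell/(2g)$ strands. So if all cycles of $s$ have length at least $g$, there is a system of $K\ge N/(2g)$ strands that meets every cycle.

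For $x\in S_K^g$, define $s_x\in S_N$ by
$$s_x(v_{i,l-1})=v_{i^{x_l},\,l}\qquad(1\le l\le g),$$
with $s_x=s$ elsewhere. Write $s[h]=s_{(1,\dots,1,h)}$.

Let $\gamma$ send $v_{i,l}$ to $v_{i^{x_1\cdots x_l},\,l}$ for $1\le l<g$, and let it fix all other positions. Substitution gives
$$\gamma^{-1}s_x\gamma=s[x_1\cdots x_g].\tag{4}$$
Each indicator $\mathbf 1[\pi s_x\pi^{-1}(a)=b]$ is either constant in $x$ or one of the indicators $\mathbf 1[i^{x_l}=j]$. Thus, if $X$ has size at most $m$, Proposition 7 applies to
$$f(x)=X(\pi s_x\pi^{-1}),$$
and $L_h$ is the law of $X$ on the class of $s[h]$.

Finally, suppose $h$ cyclically permutes $r$ strands that lie on $r$ different cycles of $s$. Then $s[h]$ is obtained from $s$ by merging those cycles into one.

### Proof of Theorem 1

Condition on the cycles of length less than $g$, including their labels. They have the same law under $\lambda$ and $\mu$. The rest of the permutation is uniform of its cycle type on $N$ labels, and $X$ restricts to a statistic of size at most $m$. By convexity, we may therefore assume that $n=N$ and that all parts are at least $g$. We may also assume $N\ge8g$, since otherwise the bounds are trivial for large $C$.

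**(a)** The numbers of cycles of $\lambda$ and $\mu$ have the same parity. Suppose first that both are odd. Then merging all cycles uses an even $h$. By Proposition 7, both $X_\lambda$ and $X_\mu$ are within $C(Cg/N)^{cg}$ of $X_{(N)}$ in both distances.

If both numbers are even, merge all cycles but one, again using an even $h$. It remains to compare types with parts $\{a,N-a\}$ and $\{a',N-a'\}$, all at least $g$.

Let $s$ be the cycle $y\mapsto y+1$ on $\mathbb Z/N$. Choose $y$ so that $0,a,y,y+a'$ are pairwise at circular distance at least $g$. This is possible because at most $4(2g-1)<N$ values of $y$ are excluded. Cutting the four resulting arcs into strands gives a system with $K\ge N/(2g)$, in which strands $1,2,3,4$ start at these four points.

Then $s[(1\,2)]$ and $s[(3\,4)]$ have the two required types. The two transpositions have equal sign, so Proposition 7 finishes the proof of (a).

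**(b)** Merge all cycles of $\lambda$, and all cycles of $\mu$. The last part of Proposition 7 gives
$$d_{\rm Kol}(X_\lambda,X_\mu)\le C(Cg/N)^{cg}+C(g/N)^{1/2}.$$
By the reduction above, this holds in the general setting of the theorem. Put $g_0=\max(2m+1,\lceil1/(2c)\rceil)$. If $g\le g_0$, it is already the required bound. If $g>g_0$, use it with $g_0$ in place of $g$. This can only increase $N$, and gives $O_m(N^{-1/2})$. ∎

*Remark.* Under $\nu_h$ on $S_K^g$, any $g-1$ coordinates are independent and uniform. The same construction therefore recovers the known exact equality $\mathbb EX_\lambda^k=\mathbb EX_\mu^k$ for $mk<g$.

### Proof of Corollary 2

Choose a linear functional that is injective on the values of $\mathbf X$. Applying it to $\mathbf X$ gives a statistic $X$ of size at most $m$. Put $\delta_y=\mathbb P(X_\lambda=y)-\mathbb P(X_\mu=y)$. Then
$$\sum_y\delta_y^2=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\Big|\sum_y\delta_ye^{ity}\Big|^2dt\le d_{\rm F}(X_\lambda,X_\mu)^2.$$
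Cauchy–Schwarz and Theorem 1(a) give the result. ∎

## 6. Proof of Theorem 3

In this section all constants are absolute, and we may assume that $N$ is large.

Condition on the fixed points and 2-cycles, and identify the remaining labels with $[N]$ in increasing order. The statistic becomes
$$X(\sigma)=X_1(\sigma)+\sum_{i<j}w(i,j)\operatorname{sgn}(\sigma(i)-\sigma(j)),$$
where $X_1$ has size at most 1 and $w$ is antisymmetric.

We may assume that the row and column sums of $w$ vanish. Indeed, put $r_i=N^{-1}\sum_jw(i,j)$. Subtracting $r_i-r_j$ from $w(i,j)$ makes these sums zero. It changes the statistic by $\sum_ir_i(2\sigma(i)-N-1)$, which can be absorbed into $X_1$.

Let $\bar w^2$ be the mean of $w(i,j)^2$ over $i\ne j$. Let $V$ be the conditional variance of $X_\lambda$.

**Step 1: an averaging estimate.** Let $p\ne q$ and $p'\ne q'$ be positions, and let $\Phi$ be a bounded function of the labels at no more than four positions. Consider
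$$E=\mathbb E\big[w(\pi p,\pi q)\,w(\pi p',\pi q')\,\Phi\big].$$
Call one of the entries $p,q,p',q'$ *free* if it differs from the other three and from the positions used by $\Phi$. Then
$$|E|\le\begin{cases}\bar w^2&\text{always,}\\ C\bar w^2/N&\text{if some entry is free,}\\ C\bar w^2/N^2&\text{if all four entries are free.}\end{cases}\tag{5}$$

The first bound is Cauchy–Schwarz. If $p$ is free, average over $\pi p$ while fixing the labels at the $k\le7$ other positions $z$ involved. Since the column sums vanish, this replaces $w(\pi p,\pi q)$ by $-(N-k)^{-1}\sum_zw(\pi z,\pi q)$. The second bound follows. If all four entries were free, each resulting term still has a free entry among $p',q'$, which gives the third bound.

**Step 2: the variance bound $V\ge cN^2\bar w^2$.** Let $s$ have the cycle type formed by the parts of $\lambda$ that are at least 3. Take at least $N/6$ strands of length 3 and pair them up, discarding one if necessary.

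Give each pair two independent fair switches. One exchanges the labels at its two positions $v_{i,0}$, and the other exchanges the labels at its two positions $v_{i,1}$. Applying the switches leaves $\pi$ uniform.

For fixed $\pi$, consider the Fourier–Walsh coefficient of $X$ at the four switches of two given pairs. Every edge other than the first edge of a paired strand is affected by at most one switch. So only terms that involve one first edge from each of the two pairs contribute.

Let these first edges have labels $a\to b$, $a'\to b'$ in one pair and $d\to e$, $d'\to e'$ in the other. The coefficient is $\frac14\Lambda\Sigma$, where
$$\Lambda=w(a,d)-w(a',d)-w(a,d')+w(a',d'),$$
$$\Sigma=\operatorname{sgn}(b-e)-\operatorname{sgn}(b'-e)-\operatorname{sgn}(b-e')+\operatorname{sgn}(b'-e').$$
Given $a,a',d,d'$, the relative order of $b,b',e,e'$ is uniform, so $|\Sigma|=2$ with probability $1/3$. By (5), $\mathbb E\Lambda^2=(4+O(1/N))\bar w^2$.

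There are at least $cN^2$ such coefficients. Parseval's identity and the law of total variance give $V\ge cN^2\bar w^2$.

**Step 3: deleting the interactions inside blocks.** Let $M\le N$, and let $B_1,\dots,B_M$ be disjoint sets of positions, each of size at most $2N/M$. For $s\in S_N$ define
$$R(\pi,s)=\sum_{j=1}^M\ \sum_{\{p,q\}\subseteq B_j}w(\pi p,\pi q)\operatorname{sgn}(\pi sp-\pi sq),$$
where the inner sum is over two-element subsets. We claim that if $s$ has no cycles of length 1 or 2, then
$$\mathbb ER^2\le CN^2\bar w^2/M\le CV/M.\tag{6}$$

Expand the square and apply (5), with $\Phi$ using the positions $sp,sq,sp',sq'$. We count the quadruples $(p,q,p',q')$ of each kind.

* There are $O(N^4/M^2)$ quadruples in all.
* If some entry is not free, then two entries are equal or adjacent under $s$. There are $O(N^3/M)$ such quadruples.
* If no entry is free, then $p'\in\{p,q,sp,sq,sq'\}$ and $q'\in\{p,q,sp,sq,sp'\}$. The equalities $p'=sq'$ and $q'=sp'$ cannot both hold. So $(p,q)$ determines $(p',q')$ up to $O(1)$ choices, and there are $O(N^2/M)$ such quadruples.

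These counts, (5) and Step 2 prove (6).

**Step 4: merging cycles.** For $m=1$ and $g=3$, Proposition 7 bounds $d_{\rm Kol}(L_h,L_{h'})$ by $CK^{-\kappa}$ for all $h,h'$, where $0<\kappa\le1/2$ is absolute. Put $M=\lfloor N^{\kappa/3}\rfloor$.

Let $s$ have all cycles of length at least 3. Choose a system of $K\in[N/6,N/3]$ strands of length 3 meeting every cycle, and mark one strand on each cycle. Split the strands into $M$ groups whose sizes differ by at most 1. Let $B_j$ consist of the positions $v_{i,0},v_{i,1},v_{i,2}$ of group $j$, so that $|B_j|\le2N/M$.

A *round* rewires each group by a cyclic permutation of its marked strands. It produces a permutation $s'$ with at most $M$ cycles, all of length at least 3.

Define $X'(\pi,s)=X(\pi s\pi^{-1})-R(\pi,s)$, and rewire the groups one at a time. No term of $X'$ involves two edges starting in the same $B_j$. So $X'$ has degree at most 1 in the rewiring indicators of any one group.

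The conjugating permutation $\gamma$ in (4) preserves every $B_j$. Hence $X'(\pi,\gamma\tilde s\gamma^{-1})=X'(\pi\gamma,\tilde s)$ for every $\tilde s$. Proposition 7 therefore applies to each group, and
$$d_{\rm Kol}\big(X'(\pi,s),X'(\pi,s')\big)\le CM(M/N)^\kappa\le C/M.$$
By (6) and Markov's inequality, for all real $y$ and all $\theta>0$,
$$\mathbb P\big(X(\pi s\pi^{-1})\le y\big)\le\mathbb P\big(X(\pi s'\pi^{-1})\le y+2\theta\big)+\frac CM+\frac{CV}{M\theta^2}.$$
The same holds with $s$ and $s'$ exchanged.

In a second round there are at most $M$ marked strands. Since $N$ is large, they can all be placed in one group, and the result is an $N$-cycle. So four comparisons connect the long parts of $\lambda$ to those of $\mu$ through the type $(N)$.

Finally, average over the fixed points and 2-cycles. They have the same law under $\lambda$ and $\mu$, and $\mathbb EV\le v^2$. Taking $\theta=vM^{-1/3}$ gives
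$$\mathbb P(X_\lambda\le y)\le\mathbb P\big(X_\mu\le y+8vM^{-1/3}\big)+CM^{-1/3}$$
for all $y$, and likewise with $X_\lambda$ and $X_\mu$ exchanged. Thus $d_{\rm L}(X_\lambda/v,X_\mu/v)\le CN^{-\kappa/9}$. ∎
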